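\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\dgm}{\operatorname{Dgm}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\title[The size of Dowker persistence diagrams]{An upper bound theorem for Dowker complexes and the size of persistence diagrams of asymmetric networks}
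\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the Dowker persistence diagram of a network can be. On $n$ nodes, the $k$-dimensional Rips diagram can have order $n^{k+1}$ points. For the Dowker diagram the exact exponent is $3/2,\,2,\,8/3,\,13/4,\ldots$ for $k=1,2,3,4,\ldots$, and it grows like $(2-\sqrt2)k$. No assumption is made on the weights. We also find, up to a factor depending only on $k$, the largest $k$th Betti number of a simplicial complex with $n$ vertices and $m$ facets. The extremal examples are random parts of finite projective spaces. The upper bounds come from passing a cycle repeatedly between the two sides of Dowker duality, and shrinking its support on each pass. This gives a sparse linear map, independent of the resolution, that preserves persistent homology exactly. As an application, we lower the exponent in the cost of computing Dowker diagrams by a factor tending to $2-\sqrt2$.
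\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{network} is a finite set $X$ with an arbitrary weight function $\w:X\times X\to\R$. Transition probabilities, flows and travel times are data of this kind, and they need satisfy neither symmetry nor the triangle inequality. Chowdhury and M\'emoli \cite{CM} proposed to study networks through the \emph{Dowker filtration}. At resolution $\delta$, its simplices are the sets of nodes that send edges of weight at most $\delta$ to a common sink. They showed that the resulting persistence diagrams are stable and that, unlike Rips diagrams, they respond to asymmetry. They also proved a functorial form of Dowker's theorem \cite{Dow}, by which sinks and sources give the same diagrams. One of the tasks they left open was to compute with these complexes more efficiently.

The difficulty is one of size. The filtration ends in a full simplex, so on $n$ nodes it has order $n^{k+1}$ simplices of dimension $k$. For the Rips filtration this much data is really needed: the join of $k+1$ discrete sets of equal size is a Rips complex whose $k$th Betti number has order $n^{k+1}$. A Dowker complex, however, has at most $n$ facets, one for each sink.

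\begin{question}\label{q}
How many points can the $k$-dimensional Dowker diagram of a network on $n$ nodes have? Can its computation be reduced to linear algebra of that size?
\end{question}

Our goal is to answer both parts of this question in every dimension.

\subsection{Contributions and an overview of the approach}

For $k\ge0$, define
\[
\gamma_k:=2k+3-\min_{e\in\N}\left(e+\frac1e\binom{k+2}{2}\right).
\]
Then $\gamma_k=(2-\sqrt2)k+O(1)$, and the first values are as follows.
\[
\begin{array}{l|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
\text{Rips exponent }k+1&2&3&4&5&6&7&8\\
\text{Dowker exponent }\gamma_k&3/2&2&8/3&13/4&19/5&22/5&5
\end{array}
\]
We call $k$ a \emph{tie} if two values of $e$ attain the minimum, that is, if $\binom{k+2}{2}=e(e+1)$ for some $e$. This is a Pell equation, with solutions $k=2,19,118,\ldots$.

\begin{theorem}[The size of Dowker diagrams]\label{thm:size}
Fix $k\ge1$ and any field of coefficients. The $k$-dimensional Dowker diagram of a network on $n$ nodes has $O(n^{\gamma_k})$ points if $k$ is not a tie, and $O(n^{\gamma_k}\log n)$ points if $k$ is a tie. Conversely, there are networks on $n$ nodes, and even metric spaces, for which it has $\Omega(n^{\gamma_k})$ points.
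\end{theorem}

\head{An upper bound theorem.}
Every finite simplicial complex is the Dowker complex of the relation between its vertices and its facets. So Question~\ref{q} contains a basic extremal problem: how much homology can a complex with $n$ vertices and $m$ facets have? Define
\begin{equation}\label{eq:B}
B_k(n,m):=\max_{q\in[1,\infty)}F(q),\qquad\text{where}\quad
F(q):=\prod_{i=1}^{k+1}\frac{\min(n,q^i)\,\min(m,q^i)}{q^i}.
\end{equation}
We will see that $B_k(n,n)=n^{\gamma_k}$.

\begin{theorem}[Upper bound theorem for Dowker complexes]\label{thm:ubt}
Fix $k\ge0$ and any field, and let $n,m\ge k+2$. The largest $k$th reduced Betti number of a simplicial complex with at most $n$ vertices and at most $m$ facets is $\Theta(B_k(n,m))$. The implied constants depend only on $k$.
\end{theorem}

This statement has no logarithmic factor, even at ties.

\head{Compression and computation.}
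Both upper bounds follow from a Compression Theorem (Theorem~\ref{thm:comp}). It provides a short list of linear functionals on $k$-chains such that, at every resolution, a cycle on which they vanish is a boundary at that same resolution. The functionals are explicit and sparse, so they can be used for computation. Let $\theta\in(2,3]$ be any number such that $s\times s$ matrices can be multiplied in $O(s^\theta)$ operations, for example $\theta=2.38$.

\begin{theorem}[Computing Dowker diagrams]\label{thm:alg}
Fix $k\ge1$, $\varepsilon>0$ and a finite field. Suppose we are given a network on $n$ nodes, together with the filtration values of its simplices of dimension at most $k+1$. There is a randomized algorithm that returns the exact $k$-dimensional Dowker diagram with probability at least $2/3$, in expected time
\[
O\big(n^{k+2+\varepsilon}+n^{\theta\gamma_k+\varepsilon}\big).
\]
\end{theorem}

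The filtration values can be found directly with $O(n^{k+3})$ comparisons. The general algorithm of \cite{MMS} takes $O(n^{\theta(k+2)})$ operations on this input. The rank-sensitive linear algebra that we use \cite{SY,DPS} gives the exponent $\theta(k+1)$ when it is applied to the boundary matrices themselves. Compression replaces $k+1$ by $\gamma_k$, whatever the value of $\theta$.

The idea of the compression is as follows. To convert a cycle of the source complex into a cycle of the sink complex, one must choose a source for each face that occurs. We order the nodes at random and try to choose all these sources early in the order. This succeeds provided certain coefficients of the cycle vanish. If the cycle already uses only early nodes on one side, then few conditions are needed to move it to earlier nodes on the other side. We alternate between the two sides until nothing is left. The stages are indexed by a decreasing parameter $q$, and stage $q$ costs $O(F(q))$ conditions. In the lower bound, the same parameter $q$ is the order of a finite field.

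\head{Earlier work.}
Extremal Betti numbers were studied by Bj\"orner and Kalai \cite{BK} for general complexes, by Kozlov \cite{Koz} and by Beers and Botnan \cite{BB} for flag complexes and their filtrations, and by Goff \cite{Goff} and by Edelsbrunner and Pach \cite{EP} for Euclidean Rips and \v{C}ech complexes. The closest result to ours is due to Adamaszek \cite{Ada}, who bounded the total Betti number of a complex with $n$ vertices and $m$ facets by about $1.25^{n+m}$. That bound concerns homology in high dimensions. For fixed $k$, we know of no published bound with exponent below $k+1$ when $m=n$.

The case $k=1$ of Theorem~\ref{thm:ubt} is in essence the K\H{o}v\'ari--S\'os--Tur\'an bound for graphs without $4$-cycles \cite{KST}, and Theorem~\ref{thm:ubt} may be viewed as its extension to higher homology. By the Solomon--Tits theorem \cite{Sol}, the points and hyperplanes of a finite projective space give the exponent $(k+2)/2$. This turns out to be optimal only for $k\le2$. On the computational side, sparse Dowker nerves \cite{BlB} approximate the diagram, and strong collapses \cite{BPP} preserve it exactly. Neither comes with a guaranteed reduction in size for an arbitrary network.

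Several of our tools are known. The biclique complex was used to prove Dowker duality by Brun and Grinberg \cite{BG}; see also Yoon \cite{Yoon}, and see \cite{Bar,Ada} for the suspended form that we use. Coning from the first available vertex underlies broken circuit complexes \cite{Bj} and Lyubeznik's resolution \cite{Lyu}. Our estimates for random orders are in the manner of Clarkson and Shor \cite{CS}. What is new is the alternating compression, together with the matching examples.

\subsection{Organization of the paper}
In \S\ref{sec:back} we set up Dowker filtrations and the biclique complex. The Compression Theorem and the upper bounds are in \S\ref{sec:comp}. In \S\ref{sec:proj} we construct the extremal networks, and in \S\ref{sec:alg} we prove Theorem~\ref{thm:alg}. Two routine lemmas are proved in Appendix~\ref{app}.

\subsection{Notation}
We fix a field $\K$. Simplicial complexes contain the empty set, homology is reduced, and $\beta_k:=\dim H_k$. Diagrams consist of off-diagonal points, counted with multiplicity. We write $|S|$ for the cardinality of $S$, and $\N=\{1,2,\ldots\}$. Throughout,
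\[
r:=k+2,\qquad T:=\binom r2.
\]
Implied constants depend only on $k$, except in Theorem~\ref{thm:alg} and \S\ref{sec:alg}, where they also depend on $\varepsilon$ and the field.

\section{Background on Dowker filtrations and the biclique complex}\label{sec:back}

A \emph{weighted relation} of size $n\times m$ is a function $\w:X\times Y\to\R$ with $|X|=n$ and $|Y|=m$. A network is the case $X=Y$; we then treat $X$ and $Y$ as disjoint copies. For $\s\subseteq X$ and $\tau\subseteq Y$, let $\w(\s,\tau)$ be the maximum of $\w$ on $\s\times\tau$, with $\max\varnothing=-\infty$. The \emph{Dowker filtration} is
\[
\D_\delta:=\{\s\subseteq X:\ \w(\s,y)\le\delta\text{ for some }y\in Y\},\qquad\delta\in\R.
\]
For networks this is the sink filtration of \cite{CM}. We write $\dgm_k(\w)$ for its $k$-dimensional diagram, and $C_k$ for the space of $k$-chains of the full simplex on $X$.

A relation $R\subseteq X\times Y$ gives the weighted relation equal to $0$ on $R$ and $1$ elsewhere. We then write $\D_R:=\D_0$, and we have $|\dgm_k(\w)|=\beta_k(\D_R)$. The complexes $\D_R$ are exactly the complexes with at most $n$ vertices and at most $m$ facets.

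\subsection{The biclique complex}
Let $\C$ be the exterior algebra over $\K$ on the set $X\sqcup Y$. Up to sign, its monomials are the pairs $(\s,\tau)$ with $\s\subseteq X$ and $\tau\subseteq Y$. We call such a pair a \emph{cell}, with \emph{$X$-part} $\s$, \emph{$Y$-part} $\tau$, bidegree $(|\s|,|\tau|)$ and degree $|\s|+|\tau|$. The component of $z\in\C$ in bidegree $(a,b)$ is written $z_{a,b}$.

Let $\p'$ be the antiderivation sending each element of $X$ to $1$ and each element of $Y$ to $0$. Define $\p''$ with the roles reversed, and put $\p:=\p'+\p''$. The maps $\p'$ and $\p''$ anticommute and square to zero. So $z$ is a cycle if and only if
\begin{equation}\label{eq:cycle}
\p'z_{a,b}=-\p''z_{a-1,b+1}\qquad\text{for all }a,b.
\end{equation}
We identify $C_k$ with the part of $\C$ in bidegree $(k+1,0)$.

The \emph{biclique complex} $\C^\delta\subseteq\C$ is the subcomplex spanned by the cells with $\w(\s,\tau)\le\delta$. It contains every cell with an empty part. The following fact is known \cite{Bar,Ada}; Appendix~\ref{app} contains a proof.

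\begin{lemma}\label{lem:susp}
For $k\ge0$, the homology of $\C^\delta$ in degree $k+2$ is isomorphic to $H_k(\D_\delta)$.
\end{lemma}

Given a function $c$ from subsets of $Y$ to $X$, let $h_c$ be the linear map that multiplies each cell $(\s,\tau)$ on the left by $c(\tau)$. We write $h$ for the case where $c(\tau)$ is a best source for $\tau$, that is, a minimizer of $\w(x,\tau)$ over $x\in X$. Symmetrically, $g$ multiplies $(\s,\tau)$ on the left by a minimizer of $\w(\s,y)$ over $y\in Y$, chosen as a function of $\s$. Since $\p'$ preserves $Y$-parts and $\p''$ preserves $X$-parts,
\begin{equation}\label{eq:cone}
\p'h_c+h_c\p'=\id,\qquad \p''g+g\p''=\id.
\end{equation}
By the choice of minimizers, a cell $(\s,\tau)$ of $\C^\delta$ satisfies
\begin{equation}\label{eq:filt}
h(\s,\tau)\in\C^\delta\ \text{ if }\s\ne\varnothing,\qquad
g(\s,\tau)\in\C^\delta\ \text{ if }\tau\ne\varnothing\text{ or }\s\in\D_\delta.
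\end{equation}

\subsection{The function \texorpdfstring{$F$}{F}}
We can rewrite \eqref{eq:B} as
\begin{equation}\label{eq:F}
F(q)=q^{T}L_n(q)L_m(q),\qquad\text{where}\quad L_n(q):=\prod_{i=1}^{r-1}\min(1,n/q^i).
\end{equation}

\begin{lemma}\label{lem:F}
The function $\log F$ is concave and piecewise linear in $\log q$, with integer slopes in $[-T,T]$. Let $q_*$ be the least maximizer of $F$ on $[1,\infty)$.
\begin{enumerate}
\item If $q_*>1$, there are $a,b\in\N$ with $a+b=r$, $q_*^b\le n$ and $q_*^a\le m$.
\item We have $B_k(n,m)\le B_{k+1}(n,m)$.
\item If $m=n$, then $B_k(n,n)=n^{\gamma_k}$. If moreover $k$ is not a tie, then $\sum_{j\ge0}F(2^j)\le4n^{\gamma_k}$.
\end{enumerate}
\end{lemma}

\section{The Compression Theorem and the upper bounds}\label{sec:comp}

\begin{theorem}[The Compression Theorem]\label{thm:comp}
Let $\w$ be a weighted relation of size $n\times m$. Let $k\ge0$ and $\lambda\ge2$ be integers, and put $J:=\lceil\log_\lambda\max(n,m)\rceil$. To any total orders on $X$ and $Y$ one can associate an integer $s\ge0$ and linear maps
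\[
\Lambda:C_k\to\K^s,\qquad\Gamma:C_k\to C_{k+1}
\]
with the following properties.
\begin{enumerate}
\item For every $\delta\in\R$ and every $k$-cycle $\zeta$ of $\D_\delta$ with $\Lambda\zeta=0$, the chain $\Gamma\zeta$ lies in $\D_\delta$ and has boundary $\zeta$.
\item For independent, uniformly random orders, $\E s=O\big(\lambda^T\sum_{j=0}^JF(\lambda^j)\big)$.
\item If in addition $\lambda=2$ and $\w$ takes values in $\{0,1\}$, then $\E s=O(B_k(n,m))$.
\item After $O((J+1)(n+m)^{k+2})$ operations of preprocessing, the images of a simplex under $\Lambda$ and $\Gamma$ can be computed in $2^{O(J+1)}$ operations. In particular, they have $2^{O(J+1)}$ nonzero coordinates.
\end{enumerate}
\end{theorem}

We derive the upper bounds first. Write $Z_k(\D_\delta)$ for the space of $k$-cycles, and set
\[
U_\delta:=\Lambda Z_k(\D_\delta),\qquad V_\delta:=\Lambda\p C_{k+1}(\D_\delta).
\]
These are increasing families of subspaces of $\K^s$, with $V_\delta\subseteq U_\delta$.

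\begin{corollary}\label{cor:quot}
The map $\Lambda$ induces isomorphisms $H_k(\D_\delta)\cong U_\delta/V_\delta$ that commute with the maps induced by inclusion. In particular, $|\dgm_k(\w)|\le s$.
\end{corollary}

\begin{proof}
The induced maps are surjective by definition and injective by (1). They commute with inclusions because $\Lambda$ does not depend on $\delta$. A basis of $\bigcup_\delta U_\delta$ adapted to the chain of subspaces $U_\delta$ gives at most $s$ generators for the persistence vector space. A direct sum of $p$ intervals cannot be generated by fewer than $p$ elements.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:size} and~\ref{thm:ubt}]
Take $\lambda=2$ and orders for which $s\le\E s$. The bound in Theorem~\ref{thm:ubt} follows from Corollary~\ref{cor:quot} and Theorem~\ref{thm:comp}(3). For an arbitrary weighted relation, Theorem~\ref{thm:comp}(2) gives
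\[
|\dgm_k(\w)|=O\Big(\sum_{j=0}^JF(2^j)\Big)=O\big(B_k(n,m)\log(n+m)\big).
\]
Together with Lemma~\ref{lem:F}(3), this gives both bounds in Theorem~\ref{thm:size}.
\end{proof}

\subsection{Small sets and sweeps}
Use the two orders to label $X$ by $1,\ldots,n$ and $Y$ by $1,\ldots,m$. From now on in this section, $q\ge1$ is a power of $\lambda$.

\begin{definition}[Small sets]
A set of labels $x_1>x_2>\cdots>x_a$, where $0\le a\le r$, is \emph{$q$-small} if $x_i\le q^{r-i}$ for every $i$.
\end{definition}

The bounds $q^{r-i}$ do not increase with $i$. This gives the following facts for $X$, and likewise for $Y$.
\begin{itemize}
\item[(S1)] Subsets of $q$-small sets are $q$-small.
\item[(S2)] If $\s$ is $q$-small, $|\s|=a-1$ and $x\le q^{r-a}$, then $\s\cup\{x\}$ is $q$-small.
\item[(S3)] If $q^{r-a}\ge n$, then every $a$-element subset of $X$ is $q$-small.
\item[(S4)] There are at most $\prod_{i=r-a}^{r-1}\min(n,q^i)$ subsets of $X$ that are $q$-small and have $a$ elements.
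\end{itemize}
For (S2), note that the $i$th largest element of $\s\cup\{x\}$ either is the $i$th largest element of $\s$ or is at most $x$.

\begin{definition}[Reduced chains]
Let $z\in\C$ have degree $r$. We say that $z$ is \emph{$X$-reduced at $q$} if, whenever $(q/\lambda)^a<m$, all cells of $z_{a,b}$ have $q$-small $X$-part. We say that $z$ is \emph{$Y$-reduced at $q$} if, whenever $(q/\lambda)^b<n$, all cells of $z_{a,b}$ have $q$-small $Y$-part.
\end{definition}

\begin{definition}[Sweeps]
A bidegree $(a,b)$ with $a+b=r$ is \emph{active at $q$} if
\[
a\ge1,\qquad q^b<n,\qquad (q/\lambda)^a<m.
\]
For such a bidegree and each $\tau\subseteq Y$ with $|\tau|=b$, let $c(\tau)$ minimize $\w(x,\tau)$ among the labels $x\le q^b$. The set $E_{q,a}$ of \emph{exceptional cells} consists of the cells $(\s,\tau)$ of bidegree $(a-1,b)$ such that
\[
\s\text{ is $q$-small},\qquad \tau\text{ is $\lambda q$-small},\qquad \w(\s,\tau)<\w(c(\tau),\tau).
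\]
The \emph{$X$-sweep at $q$} acts on a chain $z$ of degree $r$. It visits the active bidegrees in order of increasing $a$. At $(a,b)$ it computes $v:=\p'z_{a,b}$, \emph{records} the coefficients of $v$ on the cells of $E_{q,a}$, and makes the replacement
\begin{equation}\label{eq:step}
z\ \longmapsto\ z-\p h\,(z_{a,b}-h_cv).
\end{equation}
The \emph{$Y$-sweep at $q$} is defined by exchanging the roles of $X$ and $Y$ throughout.
\end{definition}

The exceptional cells do not depend on $z$ or on a resolution $\delta$. Both the output of a sweep and its records are linear functions of $z$.

\subsection{The proof of the Compression Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Fix $x_0\in X$. Given $\zeta\in C_k$, define a chain $\hat\zeta$ of degree $r$ by
\[
\hat\zeta_{r,0}:=x_0\wedge\zeta,\qquad \hat\zeta_{a-1,b+1}:=-g\p'\hat\zeta_{a,b}\quad(a=r,r-1,\ldots,1;\ b=r-a).
\]
Apply to $\hat\zeta$ one sweep at $q=\lambda^j$ for each $j=J,J-1,\ldots,0$. Use an $X$-sweep when $j$ is even and a $Y$-sweep when $j$ is odd. Let $\Lambda\zeta$ be the list of all records. Thus $s$ is the sum of the sizes of the exceptional sets. We rely on four claims, whose proofs are given at the end.

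\begin{claim}\label{cl:lift}
If $\zeta$ is a cycle of $\D_\delta$, then $\hat\zeta$ is a cycle of $\C^\delta$ and $\p'\hat\zeta_{r,0}=\zeta$.
\end{claim}

\begin{claim}\label{cl:sweep}
Let $z$ be a cycle of $\C^\delta$ of degree $r$ that is $Y$-reduced at $\lambda q$. Suppose that all records of the $X$-sweep at $q$ vanish. Then each chain $h(z_{a,b}-h_cv)$ in \eqref{eq:step} lies in $\C^\delta$, and the output is $X$-reduced at $q$.
\end{claim}

\begin{claim}\label{cl:count}
If $(a,b)$ is active at $q$, then $\E|E_{q,a}|\le(a-1)!\,\lambda^TF(q)$.
\end{claim}

\begin{claim}\label{cl:static}
Suppose that $\lambda=2$ and that $\w$ takes values in $\{0,1\}$. For each $(a,b)$, the sum of $\E|E_{q,a}|$ over all $q$ at which $(a,b)$ is active is $O(B_k(n,m))$.
\end{claim}

Since $F$ is symmetric in $n$ and $m$, Claims~\ref{cl:sweep}--\ref{cl:static} also hold with $X$ and $Y$ exchanged. So Claim~\ref{cl:count} gives (2), and Claim~\ref{cl:static} gives (3).

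To prove (1), let $\zeta$ be a cycle of $\D_\delta$ with $\Lambda\zeta=0$. Since $\lambda^J\ge\max(n,m)$, every chain of degree $r$ is both $X$-reduced and $Y$-reduced at $\lambda^{J+1}$. We may therefore apply Claim~\ref{cl:lift} and then Claim~\ref{cl:sweep} to each sweep in turn. The final output $z$ is a cycle of $\C^\delta$ that is $X$-reduced at $1$.

The condition $\lambda^{-a}<m$ holds for every $a\ge1$, and a $1$-small set has at most one element. Hence $z=z_{0,r}+z_{1,r-1}$, and \eqref{eq:cycle} gives $\p''z_{1,r-1}=0$. By \eqref{eq:cone}, the cycle $z':=z-\p gz_{1,r-1}$ is concentrated in bidegree $(0,r)$, and then $z'=\p gz'$. Both $gz_{1,r-1}$ and $gz'$ lie in $\C^\delta$ by \eqref{eq:filt}.

Let $u$ be the sum of these two chains and of all the chains whose boundaries were subtracted during the sweeps. Then $u\in\C^\delta$ and $\hat\zeta=\p u$. Define $\Gamma\zeta:=\p''u_{r,1}$. A cell $(\s,\{y\})$ of $\C^\delta$ has $\s\in\D_\delta$, so $\Gamma\zeta$ is a chain of $\D_\delta$. Moreover,
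\[
\zeta=\p'\hat\zeta_{r,0}=\p'(\p'u_{r+1,0}+\p''u_{r,1})=\p'\Gamma\zeta.
\]
The formulas that define $u$ make sense for every $\zeta\in C_k$. They are linear and do not involve $\delta$. So they define $\Gamma$ on all of $C_k$, and (1) follows.

For (4), tabulate the minimizers used by $g$, $h$ and the sweeps, and list the exceptional cells. Minimizers are needed only for sets of at most $r-1$ elements, and each is found in $O(n+m)$ operations. The construction then consists of $O(J+1)$ linear steps, each of which sends a cell to a combination of $O(1)$ cells. This gives (4).

It remains to verify the claims.

\begin{proof}[Proof of Claim~\ref{cl:lift}]
We have $\p'(x_0\wedge\zeta)=\zeta$ because $\p'\zeta=0$. We check \eqref{eq:cycle} by descending induction on $a$. Put $v:=\p'\hat\zeta_{a,b}$. Then $\p''v=0$. This is clear if $b=0$, and otherwise $\p''v=-\p'\p''\hat\zeta_{a,b}=\p'\p'\hat\zeta_{a+1,b-1}=0$. So \eqref{eq:cone} gives $\p''\hat\zeta_{a-1,b+1}=-\p''gv=-v$, as required.

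The component $\hat\zeta_{r,0}$ lies in $\C^\delta$ because its $Y$-parts are empty. The map $g$ is applied first to $\zeta$, which is supported on $\D_\delta$, and afterwards only to cells with nonempty $Y$-part. So $\hat\zeta\in\C^\delta$ by \eqref{eq:filt}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:sweep}]
The active values of $a$ are consecutive. We show by induction that, when the sweep arrives at $(a,b)$, the current chain $z$ has the following properties.
\begin{itemize}
\item[(i)] It is a cycle of $\C^\delta$.
\item[(ii)] For $a'<a$, the cells of $z_{a',r-a'}$ have $q$-small $X$-part.
\item[(iii)] For $b'\le b$, the cells of $z_{r-b',b'}$ have $\lambda q$-small $Y$-part.
\end{itemize}
At the first active bidegree, every $a'<a$ satisfies $a'=0$ or $q^{r-a'}\ge n$, so (ii) follows from (S3). Property (iii) holds because $z$ is $Y$-reduced at $\lambda q$ and $q^b<n$.

Now consider the step at $(a,b)$. By \eqref{eq:cycle},
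\[
v=\p'z_{a,b}=-\p''z_{a-1,b+1}.
\]
Let $(\s,\tau)$ be a cell with nonzero coefficient in $v$. The first expression shows that $\tau$ is $\lambda q$-small, and the second shows that $\s$ is $q$-small. The records vanish, so this cell is not exceptional. Therefore
\[
\w(c(\tau),\tau)\le\w(\s,\tau)\le\delta.
\]
It follows that $h_cv\in\C^\delta$. Put $w:=z_{a,b}-h_cv\in\C^\delta$. Since $a\ge1$, we get $hw\in\C^\delta$ from \eqref{eq:filt}. So (i) is preserved.

Since $\p'v=0$, equation \eqref{eq:cone} gives $\p'h_cv=v$. Hence $\p'w=0$ and $\p'hw=w$. The step thus changes just two components:
\[
z_{a,b}\longmapsto h_cv,\qquad z_{a+1,b-1}\longmapsto z_{a+1,b-1}-\p''hw.
\]
The cells of $h_cv$ have $q$-small $X$-part by (S2), because $c(\tau)\le q^{r-a}$. The $Y$-parts in $\p''hw$ are subsets of $Y$-parts in the old $z_{a,b}$, so they are $\lambda q$-small by (S1). This completes the induction.

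At the end of the sweep, all active components have $q$-small $X$-parts. An inactive bidegree with $(q/\lambda)^a<m$ has $a=0$ or $q^b\ge n$, so its $X$-parts are $q$-small as well.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:count}]
Put $N:=q^b$. Fix the order on $Y$, and fix sets of labels $\s$ and $\tau$ of sizes $a-1$ and $b$. Suppose that $(\s,\tau)$ is exceptional. Then $\s$ is disjoint from $\{1,\ldots,N\}$, and $\w(\cdot,\tau)$ is strictly smaller at each element of $\s$ than at every other element of $\s\cup\{1,\ldots,N\}$. At most one $(a-1)$-element subset of this union has that property. By symmetry of the random order on $X$, the probability is at most
\[
\binom{N+a-1}{a-1}^{-1}\le\frac{(a-1)!}{N^{a-1}}.
\]

Let $S_X$ be the number of $q$-small $(a-1)$-element subsets of $X$, and let $S_Y$ be the number of $\lambda q$-small $b$-element subsets of $Y$. Since $q^b<n$, the factors of $L_n(q)$ with $i\le b$ equal $1$. So (S4) gives
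\[
\frac{S_X}{N^{a-1}}\le\prod_{i=b+1}^{r-1}q^{i-b}\min(1,n/q^i)=q^{\binom a2}L_n(q).
\]
Since $(q/\lambda)^a<m$, we have $\lambda^i\min(1,m/q^i)\ge1$ for $1\le i<a$. Using (S4) and then inserting these factors, we get
\[
S_Y\le\prod_{i=a}^{r-1}\lambda^iq^i\min(1,m/q^i)\le\lambda^Tq^{T-\binom a2}L_m(q).
\]
By \eqref{eq:F}, the two estimates multiply to
\begin{equation}\label{eq:pairs}
S_XS_Y/N^{a-1}\le\lambda^TF(q).
\end{equation}
The claim follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:static}]
If $b=0$, there are no exceptional cells, since both weights in their definition equal $-\infty$.

Suppose that $a=1$. The relevant values of $q$ satisfy $q^{r-1}<n$ and $q<2m$, so $F(q)=\prod_{i=1}^{r-1}\min(m,q^i)$. Let $q_1$ be the largest of them. Then
\[
F(q)/F(q_1)\le\min(m,q)/\min(m,q_1)\le2q/q_1.
\]
Summing the bound of Claim~\ref{cl:count} over powers of $2$ gives $O(F(q_1))$, which suffices.

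Now suppose that $a\ge2$ and $b\ge1$. Fix the order on $Y$ and sets of labels $\s,\tau$ as before. Let $A:=\{x\in X:\w(x,\tau)=0\}$ and $d:=d(\tau):=|A|$. For $(\s,\tau)$ to be exceptional, the labels in $\s$ must fall in $A$ and the labels $1,\ldots,N$ must fall outside $A$. This has probability $0$ if $d<a-1$, and otherwise has probability at most
\[
\Big(\frac dn\Big)^{a-1}\Big(1-\frac{d-a+1}{n}\Big)^{N}\le\frac{\exp(a)}{N^{a-1}}\,\varphi\Big(\frac{Nd}{n}\Big),
\qquad\text{where }\varphi(t):=t^{a-1}\exp(-t).
\]
Here we used $N<n$. Under the random order on $Y$, each fixed set of $b$ labels is a uniformly random $b$-element subset of $Y$. Write $\E_\tau$ for the average over such subsets; if there are none, there is nothing to prove. By \eqref{eq:pairs},
\[
\E|E_{q,a}|\le\exp(a)\,2^T\,B_k(n,m)\ \E_\tau\,\varphi\big(q^bd(\tau)/n\big).
\]
The distribution of $\tau$ does not depend on $q$. Since $a\ge2$, the sum $\sum_{j\in\mathbb Z}\varphi(2^jt)$ is bounded uniformly in $t\ge0$. Since $b\ge1$, the numbers $q^b$ are distinct powers of $2$. Summing over $q$ proves the claim.
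\end{proof}

This completes the proof of the theorem.
\end{proof}

\section{Projective networks and the lower bounds}\label{sec:proj}

Let $q$ be a prime. A \emph{point} is a one-dimensional subspace of $\mathbb F_q^r$, and a \emph{hyperplane} is a subspace of codimension one. Give every point and every hyperplane an independent uniform mark in $[0,1]$; almost surely the marks are distinct. Put
\[
p_X:=\tfrac14\min(1,n/q^{r-1}),\qquad p_Y:=\tfrac14\min(1,m/q^{r-1}).
\]
Let $X$ be the set of points with mark at most $p_X$, and let $Y$ be the set of hyperplanes with mark at most $p_Y$. Order both sets by their marks. Let $R\subseteq X\times Y$ be the incidence relation, with biclique complex $\C^0$.

\subsection{A model without cells above the top degree}
Call a subset $\{x_1>\cdots>x_a\}$ of $X$ \emph{unbroken} if, for every $i$, the point $x_i$ is the least element of $X$ in the span of $x_1,\ldots,x_i$. These are the faces of the broken circuit complex \cite{Bj}. Three properties are immediate from the definition.
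\begin{itemize}
\item Unbroken sets are linearly independent.
\item Subsets of unbroken sets are unbroken.
\item If a subspace $W$ contains an element of $X$, then the unbroken sets in $W$ form a cone. Its apex is the least element of $X$ in $W$.
\end{itemize}
We define unbroken subsets of $Y$ in the same way, viewing hyperplanes as points of the dual space. Let $\M\subseteq\C^0$ be the subcomplex spanned by the cells with both parts unbroken.

\begin{lemma}\label{lem:morse}
For any $a,b\ge1$ with $a+b=r$, we have $\beta_k(\D_R)\ge\dim\M_{a,b}-\dim\M_{a-1,b-1}$.
\end{lemma}

\begin{proof}
Let $\M'\subseteq\C^0$ be spanned by the cells with unbroken $X$-part. Filter $\M'$ and $\C^0$ by the size of the $Y$-part. The graded pieces split according to the $Y$-part $\tau$. For each $\tau$, we are comparing the unbroken sets in the subspace $\bigcap\tau$ with all subsets of $X$ in that subspace. These two complexes are both cones, or both equal to $\{\varnothing\}$. So $\M'\subseteq\C^0$ induces an isomorphism in homology. Filtering by the size of the $X$-part shows the same for $\M\subseteq\M'$.

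In a cell $(\s,\tau)$ of $\M$, the span of $\s$ has dimension $|\s|$ and lies in a subspace of codimension $|\tau|$. So $\M$ has no cells of degree above $r$. By Lemma~\ref{lem:susp}, $\beta_k(\D_R)$ is the dimension of the space of cycles of $\M$ in degree $r$.

It now suffices to extend each $z_{a,b}$ in the kernel of $\p''\p':\M_{a,b}\to\M_{a-1,b-1}$ to a cycle. By the cone property, $\p''$ is exact on $\M$ in every bidegree whose second entry is positive. So there is $z_{a-1,b+1}\in\M$ with $\p''z_{a-1,b+1}=-\p'z_{a,b}$. It satisfies $\p''\p'z_{a-1,b+1}=\p'\p'z_{a,b}=0$, so we can continue until we reach bidegree $(0,r)$. The symmetric argument produces $z_{a+1,b-1},\ldots,z_{r,0}$. These components satisfy \eqref{eq:cycle}.
\end{proof}

\subsection{Counting cells}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ubt}]
Let $q_*$ be as in Lemma~\ref{lem:F}. If $q_*$ is at most a constant depending on $k$, then $B_k(n,m)\le q_*^T=O(1)$, and the boundary of a $(k+1)$-simplex is a sufficient example. So assume that $q_*$ is large. By Bertrand's postulate, choose a prime $q\in[q_*/2,q_*]$. By Lemma~\ref{lem:F}, we have $F(q)\ge2^{-T}B_k(n,m)$, and there are $a,b\ge1$ with
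\[
a+b=r,\qquad q^b\le n,\qquad q^a\le m.
\]

An unbroken set $\{x_1>\cdots>x_j\}$ determines a flag $W_1\subset\cdots\subset W_j$, where $W_i$ is the span of $x_1,\ldots,x_i$. Conversely, fix a flag with $\dim W_i=i$, and put $W_0=0$. Let $t_i$ be the least mark among the $q^{i-1}$ points that lie in $W_i$ but not in $W_{i-1}$. The flag comes from an unbroken set, which is then unique, if and only if
\[
p_X\ge t_1>t_2>\cdots>t_j.
\]
Let $P_j$ be the probability of this event, and define $Q_j$ in the same way for $Y$.

The variables $t_i$ are independent, and
\[
\tfrac18\min(1,n/q^{r-i})\ \le\ \Pr(t_i\le p_X)=1-(1-p_X)^{q^{i-1}}\ \le\ \min(1,n/q^{r-i}).
\]
Their joint density is $\prod_iq^{i-1}(1-t_i)^{q^{i-1}-1}$. Among the rearrangements of any given values, this density is largest at the decreasing one. So, given that all $t_i\le p_X$, they are decreasing with probability at least $1/j!$. Since $q^b\le n$, the product $\prod_{i=1}^j\min(1,n/q^{r-i})$ equals $L_n(q)$ both for $j=a$ and for $j=a-1$. The same reasoning applies to $Y$. Hence
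\[
P_a\ge\frac{L_n(q)}{8^aa!},\qquad P_{a-1}\le L_n(q),\qquad Q_b\ge\frac{L_m(q)}{8^bb!},\qquad Q_{b-1}\le L_m(q).
\]

Let $\Phi\ge q^T$ be the number of complete flags in $\mathbb F_q^r$. The two flags of a cell of $\M_{a,b}$ end in the same $a$-dimensional subspace, so together they form a complete flag. The two flags of a cell of $\M_{a-1,b-1}$ form a complete flag with the $a$-dimensional member omitted, and there are $\Phi/(q+1)$ of these. The marks of points and hyperplanes are independent. So Lemma~\ref{lem:morse} gives
\[
\E\beta_k(\D_R)\ \ge\ \Phi P_aQ_b-\frac{\Phi}{q+1}P_{a-1}Q_{b-1}
\ \ge\ \Phi L_n(q)L_m(q)\Big(\frac1{8^rr!}-\frac1{q+1}\Big).
\]
For large $q$, this is $\Omega(F(q))=\Omega(B_k(n,m))$.

Finally, there are at most $2q^{r-1}$ points, so $\E|X|\le n/2$. Likewise $\E|Y|\le m/2$. Since $n,m\ge q$, Chernoff's inequality shows that the event ``$|X|>n$ or $|Y|>m$'' has probability at most $2\exp(-q/6)$. We always have $\beta_k(\D_R)\le|X|^{r-1}\le q^{r^2}$. So the contribution of this event to the expectation tends to $0$ as $q\to\infty$, whereas $B_k(n,m)\ge1$. Thus some outcome has $|X|\le n$, $|Y|\le m$ and $\beta_k(\D_R)=\Omega(B_k(n,m))$.
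\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:size}]
Take an extremal relation $R$ of size $n\times n$, adding unrelated elements if necessary, and identify $X$ with $Y$ by any bijection. The associated $\{0,1\}$-valued network has $\Omega(n^{\gamma_k})$ points in its diagram.

For metric spaces, let $X$ and $Y$ each have about $n/2$ elements. On $X\sqcup Y$, put related pairs at distance $1$ and all other pairs of distinct elements at distance $2$. The Dowker complex at resolution $1$ is $A\cup A'$, where $A$ is the union of the full simplices on the closed unit balls centered in $Y$, and $A'$ is the analogous union for $X$. The complex $A$ arises from $\D_R$ by attaching cones over simplices and adding isolated vertices, so $\beta_k(A)=\beta_k(\D_R)$. The intersection $A\cap A'$ is the bipartite graph of $R$ without its isolated vertices.

For $k\ge2$, the Mayer--Vietoris sequence gives $\beta_k(A\cup A')\ge\beta_k(\D_R)$. For $k=1$, let $R$ be the full incidence relation of a projective plane of order $q=\Theta(\sqrt n)$. Then $A$ and $A'$ both collapse onto the incidence graph, whose first Betti number is $q^3$. So $\beta_1(A\cup A')\ge q^3$. In both cases, the diagram has at least $\beta_k(A\cup A')$ points.
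\end{proof}

\begin{remark}
Theorem~\ref{thm:ubt} also settles two extremal problems for graphs. The neighborhood complex of a graph is the Dowker complex of its adjacency relation. For the bipartite graph of $R$, it is the disjoint union of the two Dowker complexes of $R$. So on $n$ vertices, its largest $k$th Betti number is $\Theta(n^{\gamma_k})$. Next, $\C^0$ is the chain complex of the independence complex of the bipartite complement of $R$, shifted by one degree. By Lemma~\ref{lem:susp}, the largest $(k+1)$st Betti number of the independence complex of a bipartite graph with parts of sizes $n$ and $m$ is $\Theta(B_k(n,m))$.
\end{remark}

\section{Computing Dowker persistence diagrams}\label{sec:alg}

The \emph{column rank profile} of a matrix is the set of columns that are not in the span of the columns before them. The \emph{rank profile matrix} is the partial permutation matrix whose upper left submatrices have the same ranks as those of the given matrix. We use two published results, over a fixed finite field.
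\begin{itemize}
\item[(A1)] The column rank profile of a $p\times N$ matrix of rank $\rho$ with $\nu$ nonzero entries can be computed by a Monte Carlo algorithm in $(\rho^\theta+p+N+\nu)^{1+o(1)}$ operations \cite{SY}.
\item[(A2)] For a matrix with $O(s)$ rows and columns, one can compute the rank profile matrix and echelon forms in $O(s^\theta)$ operations \cite{DPS}. In the same time, one can solve linear systems with $O(s)$ right-hand sides.
\end{itemize}
The error probability in (A1) can be reduced to any fixed constant by pooling the outputs of several runs and applying (A2) to the pool.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Put $\eta:=\varepsilon/(4T)$ and $\lambda:=\lceil n^\eta\rceil$, so that $J=O(1)$. Apply Theorem~\ref{thm:comp} in dimensions $k$ and $k-1$. This gives maps $\Lambda_k$, $\Lambda_{k-1}$ and $\Gamma_{k-1}$ with $O(1)$ nonzero entries in each column. Let $s$ be the total number of rows of $\Lambda_k$ and $\Lambda_{k-1}$. By Lemma~\ref{lem:F} and Markov's inequality, an expected $O(1)$ trials produce orders with $s=O(n^{\gamma_k+\varepsilon/4})$.

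Form the matrices
\[
G:=\Lambda_k\p\quad\text{on }C_{k+1},\qquad\qquad
A:=\begin{pmatrix}\Lambda_{k-1}\p\\ \Lambda_k(\id-\Gamma_{k-1}\p)\end{pmatrix}\quad\text{on }C_k,
\]
with columns sorted by filtration value. They have at most $s$ rows, $O(n^{k+2})$ columns, and $O(1)$ nonzero entries in each column. By definition, $V_\delta$ is spanned by the columns of $G$ of value at most $\delta$. We claim that
\[
U_\delta=\{u:\ (0,u)\in A\,C_k(\D_\delta)\}.
\]
Indeed, a cycle $\xi$ of $\D_\delta$ has $A\xi=(0,\Lambda_k\xi)$. Conversely, suppose that $\xi\in C_k(\D_\delta)$ and $\Lambda_{k-1}\p\xi=0$. Then $\xi-\Gamma_{k-1}\p\xi$ is a cycle of $\D_\delta$ by Theorem~\ref{thm:comp}(1), so the lower part of $A\xi$ lies in $U_\delta$.

Use (A1) to discard the columns of $G$ and $A$ outside their column rank profiles. This does not change the span of any initial segment of columns, and it leaves at most $s$ columns in each matrix. The remaining steps use (A2).

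Call a remaining column of $A$ a \emph{pivot} if it belongs to the column rank profile of the upper block. From each other column, subtract the combination of earlier pivots that has the same upper part. We obtain independent vectors $(0,u_j)$, and the $u_j$ of value at most $\delta$ form a basis of $U_\delta$. Express the remaining columns of $G$ in the basis $(u_j)$, listing the rows by decreasing value. In the resulting matrix, the rows of value greater than $\delta$ and the columns of value at most $\delta'$ form an upper left submatrix of rank
\[
\dim V_{\delta'}-\dim(V_{\delta'}\cap U_\delta).
\]
So the rank profile matrix has exactly $\dim(V_{\delta'}\cap U_\delta)$ nonzero entries with row value at most $\delta$ and column value at most $\delta'$. Its entries therefore pair the births of $(U_\delta/V_\delta)_\delta$ with their deaths. Every row is paired, because the filtration ends in a simplex. After discarding pairs of equal values, we have the Dowker diagram, by Corollary~\ref{cor:quot}.

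The total cost is $(n^{k+2}+s^\theta)^{1+o(1)}$. Since $\theta\le3$, this is within the stated bound.
\end{proof}

\section{Discussion}

We have found the exact exponent for the size of a Dowker diagram in every dimension, and the exact order of the largest Betti number of a complex with given numbers of vertices and facets. Although the Rips and Dowker filtrations of a network end in the same simplex, the worst-case Dowker diagram is smaller by a polynomial factor. This saving can be exploited algorithmically without any geometric assumption on the weights.

Some questions remain. At the ties $k=2,19,118,\ldots$, the function $F$ is maximal on a whole interval, and we do not know whether the logarithm in Theorem~\ref{thm:size} is necessary. The first case asks whether a $2$-dimensional Dowker diagram can have order $n^2\log n$ points. Our constants grow rapidly with $k$, so Theorem~\ref{thm:ubt} says nothing about the range of dimensions studied in \cite{Ada}. Finally, Theorem~\ref{thm:alg} is an asymptotic result with large constants, and we have not implemented it. It would be useful to know how much of the compression is already achieved by two or three sweeps on networks that arise from data.

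\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:susp}]
If $X$ or $Y$ is empty, both groups vanish. Otherwise, let $\mathcal K\subseteq\C^\delta$ be the subcomplex spanned by the cells whose $X$-part belongs to $\D_\delta$. Filter $\mathcal K$ by the size of the $X$-part. The graded pieces split according to $\s\in\D_\delta$. The summand for $\s$ is, up to shift and sign, the augmented chain complex of the full simplex on the nonempty set $\{y:\w(\s,y)\le\delta\}$. So $\mathcal K$ is acyclic.

The quotient $\C^\delta/\mathcal K$ is spanned by the cells $(\s,\varnothing)$ with $\s\notin\D_\delta$. It is the relative chain complex of $(\Delta,\D_\delta)$, where $\Delta$ is the full simplex on $X$. A cell of degree $k+2$ is a simplex of dimension $k+1$. So the homology in question is $H_{k+1}(\Delta,\D_\delta)\cong H_k(\D_\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
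Concavity and piecewise linearity are clear from \eqref{eq:F}. For $q>1$, let $e$ and $f$ be the numbers of indices $i\in\{1,\ldots,r-1\}$ with $q^i\le n$ and with $q^i\le m$, respectively. The slope immediately to the left of $q$ is
\[
\binom{e+1}{2}+\binom{f+1}{2}-T.
\]
This is an integer in $[-T,T]$. It equals $-T$ for large $q$, so the maximum of $F$ is attained.

(1) The slope to the left of $q_*$ is positive. If $e+f\le r-1$, then $\binom{e+1}2+\binom{f+1}2\le\binom{e+f+1}2\le T$. So $e+f\ge r$ at $q_*$. Since $e,f\le r-1$, we may take $b=e$ and $a=r-e$.

(2) We have $q_*^r\le nm$, by (1) if $q_*>1$ and trivially otherwise. Passing from $k$ to $k+1$ multiplies $F(q_*)$ by $\min(n,q_*^r)\min(m,q_*^r)/q_*^r$, which is therefore at least $1$.

(3) Let $m=n$. The maximum is attained at one of the breakpoints $q=n^{1/e}$ with $1\le e\le r-1$. There $F$ equals $n$ raised to the power
\[
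\sum_{i=1}^{e}\frac ie+\sum_{i=e+1}^{r-1}\Big(2-\frac ie\Big)=2k+3-e-\frac Te.
\]
Since $T\le(r-1)^2$, the minimum of $e+T/e$ over $\N$ is attained in this range. So $B_k(n,n)=n^{\gamma_k}$. The slopes have the form $e(e+1)-T$, and if $k$ is not a tie they are all nonzero integers. In that case $F(q)\le n^{\gamma_k}\min(q/q_*,q_*/q)$, and summing two geometric series gives the last assertion.
\end{proof}

\end{document}
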